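\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bR}{\breve R}

\begin{document}

\title{THE GRAVITATIONAL ENERGY-MOMENTUM TENSOR ON A CURVED BACKGROUND:\\ EXISTENCE AND UNIQUENESS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
General relativity with a cosmological constant is treated as the theory of a tensor field on an arbitrary background space-time of dimension $n\ge4$. We find all tensors which are 1)~symmetric, 2)~covariantly conserved on solutions, and 3)~free of derivatives of the field above the first order. The field equations are exact, and only smoothness is assumed about the dependence of the tensor on the coordinates and the field. It is proved that such a tensor can depend on the field only where the background has constant curvature. On a background of constant curvature two normalisation conditions select a single tensor, which is given in closed form and derived from a Lagrangian. In the Minkowski space-time it is the Babak--Grishchuk tensor. In the de~Sitter and anti-de~Sitter space-times it acquires an algebraic term. On all other vacuum backgrounds the obstruction appears already in the quadratic approximation.
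\end{abstract}

\section{Introduction}

The energy-momentum tensor of an ordinary field in a space-time with metric $\gamma_{\mu\nu}$ is symmetric, is built from the field and its first derivatives, and obeys
\begin{equation}
t^{\mu\nu}{}_{;\nu}=0 \label{cons}
\end{equation}
on solutions. One can ask the same of the gravitational field when it is described by a tensor $h^{\mu\nu}$ on a background \cite{GPP,PP}. For the flat background, Babak and Grishchuk \cite{BG} constructed a tensor with these three properties. In Lorentzian coordinates it equals the Landau--Lifshitz expression $(-g)t^{\mu\nu}_{LL}$ \cite{LL}.

Two questions remain. The first is uniqueness. In \cite{BG} it is obtained within a Lagrangian construction, by fixing certain multipliers. Another approach imposes the conservation law on an expression with undetermined coefficients \cite{Fock,Bicak}. In this way Bi\v c\'ak and Schmidt \cite{BS} proved that, in the theory linearised about flat space-time, the Landau--Lifshitz expression is the only symmetric conserved one among the Lorentz covariant quadratic forms in first derivatives. Uniqueness is often asserted for the exact theory too (see, for example, \cite{Schafer}), but the proofs known to us start from an assumed form of the answer.

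The second question is the choice of background. Cosmology and black hole physics require curved backgrounds. The symmetric conserved tensors of \cite{GPP,AD} contain second derivatives. Further conservation laws on curved backgrounds are developed in \cite{PK,PP}, and Rosen \cite{Rosen} considered a background of constant curvature in a modified, bimetric theory. We know of no work which decides on what backgrounds the three properties are compatible with the Einstein equations.

We answer both questions by solving (\ref{cons}) completely. The general solution is given by (\ref{general}) below. It shows that a properly normalised tensor exists if and only if the background has constant curvature, and that it is then unique.

\section{The field theoretical approach on a curved background}

We use the signature $(-+\dots+)$, the curvature conventions of \cite{MTW}, and $c=1$. The space-time is connected and has dimension $n\ge4$. The background metric $\gamma_{\mu\nu}$ is an arbitrary smooth Lorentzian metric. Its Christoffel symbols, covariant derivative and curvature are denoted by $C^\alpha{}_{\mu\nu}$, ``;'' and $\bR^\mu{}_{\rho\alpha\beta}$.

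\subsection{The field equations}

The field $h^{\mu\nu}$ is related to the metric $g_{\mu\nu}$ of the geometrical formulation by
\begin{equation}
\sqrt{-g}\,g^{\mu\nu}=\sqrt{-\gamma}\,q^{\mu\nu},\qquad
q^{\mu\nu}\equiv\gamma^{\mu\nu}+h^{\mu\nu},\qquad \omega\equiv g/\gamma .
\end{equation}
This relation is invertible, so either $h^{\mu\nu}$ or $g_{\mu\nu}$ may serve as the field variable. The vacuum equations are
\begin{equation}
E^{\mu\nu}\equiv G^{\mu\nu}+\Lambda g^{\mu\nu}=0, \label{E}
\end{equation}
where $G^{\mu\nu}$ is the Einstein tensor of $g_{\mu\nu}$. The background need not satisfy them. We put
\[
\Delta^\alpha{}_{\mu\nu}=\tfrac12g^{\alpha\rho}(g_{\rho\mu;\nu}+g_{\rho\nu;\mu}-g_{\mu\nu;\rho}),\qquad
\Delta_\mu=\Delta^\alpha{}_{\mu\alpha}=(\ln\sqrt\omega)_{,\mu}.
\]
Then the Ricci tensor and the contracted Bianchi identity read
\begin{gather}
R_{\mu\nu}=\bR_{\mu\nu}+\Delta^\alpha{}_{\mu\nu;\alpha}-\Delta_{\mu;\nu}
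+\Delta^\alpha{}_{\mu\nu}\Delta_\alpha-\Delta^\alpha{}_{\mu\beta}\Delta^\beta{}_{\nu\alpha},\label{ricci}\\
(\omega E^{\mu\nu})_{;\nu}=\omega\,(\Delta_\nu E^{\mu\nu}-\Delta^\mu{}_{\alpha\beta}E^{\alpha\beta}).\label{bianchi}
\end{gather}

\subsection{The requirements on the energy-momentum tensor}

We call a tensor $t^{\mu\nu}$ \emph{admissible} if
\begin{itemize}
\item[1)] it is symmetric,
\item[2)] it satisfies (\ref{cons}) on every local solution of (\ref{E}),
\item[3)] it is a smooth function of $x^\alpha$, $h^{\mu\nu}$ and $h^{\mu\nu}{}_{;\alpha}$.
\end{itemize}
In 3) the derivatives take all values. The field ranges over an open set which, at each point, is connected and contains $h^{\mu\nu}=0$. This set may be arbitrarily small. We do not assume that $t^{\mu\nu}$ is polynomial, Lorentz covariant, or derivable from a Lagrangian. Since explicit dependence on $x^\alpha$ is allowed, it may contain the background curvature and any other prescribed fields.

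Any values of $g_{\alpha\beta}$ and its first two derivatives which satisfy (\ref{E}) at one point belong to a local solution (Appendix~A). Condition 2) therefore means that $t^{\mu\nu}{}_{;\nu}$ vanishes at all such values.

\subsection{The second derivatives in the field equations}\label{alg}

We collect some algebraic facts. Here and in Appendices B and C indices are moved with $g_{\mu\nu}$. The letters $k,l$ denote symmetric tensors, $k\cdot l=k_{\alpha\beta}l^{\alpha\beta}$, and $(\xi\odot v)_{\alpha\beta}=\xi_\alpha v_\beta+v_\alpha\xi_\beta$. We write $k\xi$ for the array $k_{\alpha\beta}\xi_\gamma$.

The tensor $G^{\mu\nu}$ is the sum of a part linear in $g_{\alpha\beta,\gamma\delta}$ and a part quadratic in $g_{\alpha\beta,\gamma}$. For $g_{\alpha\beta,\gamma\delta}=k_{\alpha\beta}\xi_\gamma\xi_\delta$ the linear part is $-\frac12\sigma^{\mu\nu}(k,\xi)$, where
\begin{equation}
\sigma^{\mu\nu}(k,\xi)=\xi^2k^{\mu\nu}-\xi^\mu k^{\nu\alpha}\xi_\alpha-\xi^\nu k^{\mu\alpha}\xi_\alpha
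+\xi^\mu\xi^\nu\tr k+g^{\mu\nu}\,[k(\xi,\xi)-\xi^2\tr k]. \label{sigma}
\end{equation}

(a) Substitution gives $\sigma(\xi\odot v,\xi)=0$ and $(\xi\odot v)\cdot\sigma(k,\xi)=0$.

(b) Let $\xi^2\ne0$. Every $k$ is the sum of some $\xi\odot v$ and a tensor transverse to $\xi$. On transverse tensors $\sigma=\xi^2k-(\xi^2g-\xi\otimes\xi)\tr k$, and this map is invertible because $n\neq2$. Hence each of the conditions ``$\sigma(l,\xi)=0$'' and ``$l\cdot\sigma(k,\xi)=0$ for all $k$'' is equivalent to $l=\xi\odot y$ for some $y$. Every vector $w$ is orthogonal to some non-null $\xi$, so $w\otimes w$ is a value of $\sigma$. The values of $\sigma$ therefore span all symmetric tensors.

(c) Let $\xi\neq0$ be null. Since $n\ge4$, there are orthonormal spacelike $e,e'$ orthogonal to $\xi$. For $k=e\odot e'$ one has $\sigma(k,\xi)=0$. We call such a pair $(k,\xi)$ a \emph{plane wave}.

(d) If $X^{\mu\nu\gamma}=X^{\nu\mu\gamma}$ and $X^{\mu\nu\gamma}\xi_\nu\xi_\gamma=0$ for all $\xi$, then $X=0$. Indeed, $X$ is symmetric in its first two indices and antisymmetric in its last two.

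(e) Suppose that a linear map of symmetric tensors sends every $\xi\odot v$ with $\xi^2\neq0$ to a tensor of the form $\xi\odot y$. Then it is a multiple of the identity. To see this, fix a vector $w\ne0$. The tensors $\xi\odot v$ with non-null $\xi$ orthogonal to $w$ span the hyperplane $k(w,w)=0$. The map preserves this hyperplane, so $w\otimes w$ is an eigenvector of the transposed map. The eigenvalue is continuous in $w$ and takes finitely many values, so it is constant. Finally, the $w\otimes w$ span all symmetric tensors.

\section{The energy-momentum tensor for the gravitational field}

\subsection{Two identities on an arbitrary background}

We introduce
\begin{equation}
H^{\mu\alpha\nu\beta}=q^{\mu\nu}q^{\alpha\beta}-q^{\mu\beta}q^{\alpha\nu},\qquad
Z^{\mu\nu}=\tfrac12\bR^\mu{}_{\rho\alpha\beta}H^{\nu\rho\alpha\beta}
=\bR^\mu{}_{\rho\alpha\beta}\,q^{\nu\alpha}q^{\rho\beta}.
\end{equation}
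The first is the Landau--Lifshitz superpotential, and it has the algebraic symmetries of a curvature tensor. For any smooth function $f(x)$ we define
\begin{equation}
2\kappa\,t_f^{\mu\nu}=(fH^{\mu\alpha\nu\beta})_{;\alpha;\beta}+fZ^{\mu\nu}-2f\omega E^{\mu\nu}, \label{tf}
\end{equation}
where $\kappa=8\pi G$.

Let $\simeq$ denote equality up to a quadratic form in $h^{\mu\nu}{}_{;\alpha}$. From (\ref{ricci}) and the Leibniz rule,
\begin{align*}
2\omega G^{\mu\nu}&\simeq q^{\alpha\beta}q^{\mu\nu}{}_{;\alpha;\beta}+q^{\mu\nu}q^{\alpha\beta}{}_{;\alpha;\beta}
-q^{\nu\beta}q^{\alpha\mu}{}_{;\beta;\alpha}-q^{\mu\beta}q^{\alpha\nu}{}_{;\beta;\alpha}\\
&\qquad+(2q^{\mu\alpha}q^{\nu\beta}-q^{\mu\nu}q^{\alpha\beta})\bR_{\alpha\beta},\\
H^{\mu\alpha\nu\beta}{}_{;\alpha;\beta}&\simeq q^{\alpha\beta}q^{\mu\nu}{}_{;\alpha;\beta}+q^{\mu\nu}q^{\alpha\beta}{}_{;\alpha;\beta}
-q^{\nu\beta}q^{\alpha\mu}{}_{;\beta;\alpha}-q^{\mu\beta}q^{\alpha\nu}{}_{;\alpha;\beta}.
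\end{align*}
In the difference the second derivatives combine into a commutator,
\[
q^{\mu\beta}(q^{\alpha\nu}{}_{;\beta;\alpha}-q^{\alpha\nu}{}_{;\alpha;\beta})
=q^{\mu\alpha}q^{\nu\beta}\bR_{\alpha\beta}-Z^{\nu\mu}.
\]
The quadratic form which remains is the same as in flat space-time. We denote it by $2\kappa t_0^{\mu\nu}$ (the label $0$ does not refer to $f$). Thus $t_0^{\mu\nu}$ is the symmetric expression $(-g)t^{\mu\nu}_{LL}$ with $-g$ replaced by $\omega$ and commas by semicolons. For $n=4$ it is the expression found in \cite{BG}. This gives the first identity:
\begin{align}
2\kappa\,t_f^{\mu\nu}={}&f\left[2\kappa t_0^{\mu\nu}+Z^{\mu\nu}-Z^{\nu\mu}+\bR_{\alpha\beta}H^{\mu\alpha\nu\beta}-2\Lambda\omega g^{\mu\nu}\right]\nonumber\\
&+f_{,\alpha}(H^{\mu\alpha\nu\beta}+H^{\mu\beta\nu\alpha})_{;\beta}+f_{;\alpha;\beta}H^{\mu\alpha\nu\beta}. \label{id1}
\end{align}
It shows that $t_f^{\mu\nu}$ contains no second derivatives of the field. All its terms except $f(Z^{\mu\nu}-Z^{\nu\mu})$ are symmetric.

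Next, $U^{\mu\nu\beta}=(fH^{\mu\alpha\nu\beta})_{;\alpha}$ is antisymmetric in $\nu,\beta$. The Ricci identity gives
\[
U^{\mu\nu\beta}{}_{;\beta;\nu}=\tfrac12\bR^\mu{}_{\rho\nu\beta}U^{\rho\nu\beta}
=-\tfrac12\bR^\mu{}_{\rho\alpha\beta}(fH^{\nu\rho\alpha\beta})_{;\nu}.
\]
This cancels a part of $(fZ^{\mu\nu})_{;\nu}$ and leaves the second identity:
\begin{equation}
2\kappa\,t_f^{\mu\nu}{}_{;\nu}=f\,\bR^\mu{}_{\rho\alpha\beta;\nu}\,q^{\nu\alpha}q^{\rho\beta}-2(f\omega E^{\mu\nu})_{;\nu}. \label{id2}
\end{equation}
By (\ref{bianchi}), the last term vanishes at every point where $E^{\mu\nu}=0$.

We need two values of $t_0^{\mu\nu}$, and we can compute them in flat space-time. For the metric $e^{2\xi\cdot x}\eta_{\mu\nu}$ one has at the origin
\[
H^{\mu\alpha\nu\beta}{}_{,\alpha\beta}=4(n-2)^2(\xi^2\eta^{\mu\nu}-\xi^\mu\xi^\nu),\qquad
2G^{\mu\nu}=(n-2)[2\xi^\mu\xi^\nu+(n-3)\xi^2\eta^{\mu\nu}].
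\]
For the metric $-2\,du\,dv+(\delta_{AB}+uk_{AB})dx^Adx^B$, with traceless $k$ and $\xi=du$, the same two quantities at $u=0$ are $(k\cdot k)\xi^\mu\xi^\nu$ and $\frac12(k\cdot k)\xi^\mu\xi^\nu$. Therefore
\begin{align}
2\kappa t_0^{\mu\nu}&=(n-2)\,\omega\,[(3n-5)\xi^2g^{\mu\nu}-(4n-6)\xi^\mu\xi^\nu]
&&\text{if } g_{\alpha\beta;\gamma}=2g_{\alpha\beta}\xi_\gamma, \label{conf}\\
\kappa t_0^{\mu\nu}&=\tfrac14\,\omega\,(k\cdot k)\,\xi^\mu\xi^\nu
&&\text{if } g_{\alpha\beta;\gamma}=k_{\alpha\beta}\xi_\gamma, \label{wave}
\end{align}
where in (\ref{wave}) $(k,\xi)$ is a plane wave. The matrix (\ref{conf}) is invertible for $\xi^2\ne0$. The matrix (\ref{wave}) has rank one.

\subsection{The background of constant curvature}

Suppose that
\begin{equation}
W_{\mu\alpha\nu\beta}\equiv\bR_{\mu\alpha\nu\beta}-K(\gamma_{\mu\nu}\gamma_{\alpha\beta}-\gamma_{\mu\beta}\gamma_{\alpha\nu})=0,\qquad K={\rm const}. \label{cc}
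\end{equation}
Then $Z^{\mu\nu}=K\gamma_{\alpha\beta}H^{\mu\alpha\nu\beta}$ is symmetric, and the first term on the right of (\ref{id2}) is absent. So every $t_f^{\mu\nu}$ is admissible.

We take $f=1$ and subtract the value at $h^{\mu\nu}\equiv0$, which is a constant multiple of $\gamma^{\mu\nu}$. For the rest of this section, and in Section~\ref{matter}, we let the background solve (\ref{E}), so that $2\Lambda=(n-1)(n-2)K$. The resulting tensor is
\begin{equation}
\kappa t^{\mu\nu}=\kappa t_0^{\mu\nu}+\frac{\Lambda}{n-2}\left[q^{\mu\nu}q^\alpha{}_\alpha-q^{\mu\alpha}q_\alpha{}^\nu-\gamma^{\mu\nu}-(n-2)\sqrt\omega\,q^{\mu\nu}\right]. \label{final}
\end{equation}
Here indices are lowered with $\gamma_{\mu\nu}$, and $\sqrt\omega=[\det(\delta^\alpha_\beta+h^\alpha{}_\beta)]^{1/(n-2)}$.

Formula (\ref{final}) is exact and requires no gauge condition. It defines a symmetric conserved tensor without second derivatives on the de~Sitter and anti-de~Sitter backgrounds. For $\Lambda=0$ and $n=4$ it reduces to the tensor of \cite{BG}. The terms linear in $h^{\mu\nu}$ cancel, and the square bracket equals
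\[
-h^{\mu\alpha}h_\alpha{}^\nu+\tfrac12\gamma^{\mu\nu}\Big[h^{\alpha\beta}h_{\alpha\beta}-\frac{(h^\alpha{}_\alpha)^2}{n-2}\Big]+O(h^3).
\]

\subsection{The variational principle}

The tensor (\ref{final}) is also a metrical energy-momentum tensor. To show this we adapt the multiplier method of \cite{BG} to the constraint (\ref{cc}). Let $F^{\mu\alpha\nu\beta}$ be $H^{\mu\alpha\nu\beta}$ minus its value at $h^{\mu\nu}=0$, and let
\begin{equation}
S^g=\frac1{2\kappa}\int L^g\,d^nx,\qquad
L^g=\sqrt{-g}\,(R-2\Lambda)-\tfrac14\sqrt{-\gamma}\,F^{\mu\alpha\nu\beta}W_{\mu\alpha\nu\beta}. \label{L}
\end{equation}
The second term vanishes on the background, so variation of $h^{\mu\nu}$ gives (\ref{E}). The part of the multiplier which is quadratic in $h^{\mu\nu}$ is the one used in \cite{BG}.

Now vary $\gamma_{\mu\nu}$ by $\epsilon_{\mu\nu}$ at fixed $h^{\mu\nu}$ and $K$, and impose (\ref{cc}) afterwards. The first term of (\ref{L}) contributes a linear combination of the $E^{\alpha\beta}$. In the second term only the variation of $W$ survives. The Palatini formula gives
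\[
F^{\mu\alpha\nu\beta}\delta W_{\mu\alpha\nu\beta}=-2F^{\mu\alpha\nu\beta}(\epsilon_{\mu\nu;\alpha;\beta}+K\gamma_{\alpha\beta}\epsilon_{\mu\nu}).
\]
After integration by parts we have, on solutions,
\begin{equation}
\frac{2}{\sqrt{-\gamma}}\frac{\delta L^g}{\delta\gamma_{\mu\nu}}
=F^{\mu\alpha\nu\beta}{}_{;\alpha;\beta}+K\gamma_{\alpha\beta}F^{\mu\alpha\nu\beta}=2\kappa t^{\mu\nu}. \label{metr}
\end{equation}
The operator acting on $F$ is, up to a factor, the adjoint of the linearised curvature operator in Calabi's complex \cite{Calabi}.

\section{The uniqueness of the energy-momentum tensor}

Let the background be arbitrary again, and let $t^{\mu\nu}$ be any admissible tensor. In a chart we regard it as a function of $x$, $g=(g_{\alpha\beta})$ and $p=(g_{\alpha\beta,\gamma})$, and we write $z=(g_{\alpha\beta,\gamma\delta})$. We determine in turn its terms of higher, first and zeroth degree in $p$.

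\subsection{The terms nonlinear in the derivatives}\label{nonlin}

At fixed $(x,g,p)$ both $t^{\mu\nu}{}_{;\nu}$ and $E^{\mu\nu}$ are affine functions of $z$. By (b), the second one takes all symmetric values. In particular every $(x,g,p)$ is compatible with the field equations. The first function vanishes whenever the second does, so
\begin{equation}
t^{\mu\nu}{}_{;\nu}=-2Q^\mu{}_{\alpha\beta}(x,g,p)\,E^{\alpha\beta}. \label{char}
\end{equation}
Comparison of the terms linear in $z$ gives
\begin{equation}
\frac{\partial t^{\mu\nu}}{\partial g_{\alpha\beta,\gamma}}\,k_{\alpha\beta}\xi_\gamma\xi_\nu=Q^\mu\cdot\sigma(k,\xi). \label{symb}
\end{equation}
By (b) this relation determines $Q$, and $Q$ is smooth.

Let $S^{\mu\nu}(A,B)$ be the second derivative of $t^{\mu\nu}$ with respect to $p$ in the directions $A$ and $B$. Let $Q_B$ be the derivative of $Q$ in the direction $B$. Since $\sigma$ does not contain $p$,
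\begin{equation}
\xi_\nu S^{\mu\nu}(k\xi,B)=Q^\mu_B\cdot\sigma(k,\xi). \label{hess}
\end{equation}
We prove in Appendix~B that the solutions $S$ of this algebraic equation form a space of dimension at most one. By (\ref{id1}) and (\ref{id2}) with $f=1$, the second derivative $S_0$ of $t_0^{\mu\nu}$ is a solution, and it is not zero. Therefore
\[
S=f(x,g,p)\,S_0
\]
with a smooth function $f$.

The form $S_0$ does not depend on $p$, and third derivatives are symmetric. Hence $f_CS_0(A,B)=f_AS_0(C,B)$, where a subscript on $f$ denotes the derivative with respect to $p$ in that direction. If some $f_C$ were nonzero, we would have $S_0(A,A)=(f_A/f_C)^2S_0(C,C)$. All values of $t_0^{\mu\nu}$ would then be multiples of one matrix, contrary to (\ref{conf}) and (\ref{wave}). So $f$ does not depend on $p$, and
\begin{equation}
t^{\mu\nu}=f(x,g)\,t_0^{\mu\nu}+(\text{terms of degree at most one in }p). \label{poly}
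\end{equation}

We now use a scaling argument. Let $r^{\mu\nu}(x,g,p)$ be a polynomial of degree at most $d$ in $p$. Suppose that, for $E^{\mu\nu}=0$, its divergence equals a polynomial of degree at most $d$ in $p$. Let $r_d^{\mu\nu}$ be its part of degree $d$, with the explicit argument $x$ frozen. Then
\begin{equation}
r_d^{\mu\nu}{}_{,\nu}=0\quad\text{whenever}\quad G^{\mu\nu}=0. \label{frozen}
\end{equation}
Indeed, let $(g,p,z)$ satisfy $G^{\mu\nu}=0$, and choose $z_0$ so that $(g,0,z_0)$ satisfies $E^{\mu\nu}=0$. Then $(g,\lambda p,\lambda^2z+z_0)$ satisfies $E^{\mu\nu}=0$ for every $\lambda$. The coefficient of $\lambda^{d+1}$ in the divergence is the left side of (\ref{frozen}), and it must vanish.

Apply this to (\ref{poly}) with $d=2$. With $x$ frozen, the leading part of $t_0^{\mu\nu}$ is a constant multiple of $(-g)t^{\mu\nu}_{LL}$, which is conserved when $G^{\mu\nu}=0$. So (\ref{frozen}) reduces to
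\[
t_{LL}^{\mu\nu}(g,p)\,\frac{\partial f}{\partial g_{\alpha\beta}}\,g_{\alpha\beta,\nu}=0\qquad\text{for all }p .
\]
The determinant of $t^{\mu\nu}_{LL}$ is a polynomial in $p$, and by (\ref{conf}) it is not identically zero. The matrix is thus invertible for a dense set of $p$. It follows that $\partial f/\partial g_{\alpha\beta}=0$, that is, $f=f(x)$.

\subsection{The remaining terms}\label{rest}

With this function $f$ we form $r^{\mu\nu}=t^{\mu\nu}-t_f^{\mu\nu}$. By (\ref{id1}) it has degree at most one in $p$, and its linear part is symmetric. By (\ref{id2}), when $E^{\mu\nu}=0$,
\begin{equation}
2\kappa\,r^{\mu\nu}{}_{;\nu}=-f\,\bR^\mu{}_{\rho\alpha\beta;\nu}\,q^{\nu\alpha}q^{\rho\beta}. \label{rdiv}
\end{equation}
The right side does not contain $p$, so (\ref{frozen}) holds with $d=1$. We prove in Appendix~C that a symmetric expression which is linear in $p$ and obeys (\ref{frozen}) is zero. Hence $r^{\mu\nu}=r^{\mu\nu}(x,g)$.

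Equation (\ref{rdiv}) now holds for arbitrary $p$. Its only term containing $p$ is $(\partial r^{\mu\nu}/\partial g_{\alpha\beta})g_{\alpha\beta,\nu}$. So $\partial r^{\mu\nu}/\partial g_{\alpha\beta}=0$, and $r^{\mu\nu}=s^{\mu\nu}(x)$ does not depend on the field.

\subsection{The restriction on the background}\label{back}

The symmetry of $t^{\mu\nu}$ requires
\[
f\,(Z^{\mu\nu}-Z^{\nu\mu})+2\kappa\,(s^{\mu\nu}-s^{\nu\mu})=0 .
\]
The first term is a homogeneous quadratic polynomial in $q^{\mu\nu}$. It is constant on an open set, so it vanishes identically. Thus $s^{\mu\nu}$ is symmetric, and at every point where $f\neq0$,
\begin{equation}
\bR^\mu{}_{\rho\alpha\beta}\,q^{\nu\alpha}q^{\rho\beta}=\bR^\nu{}_{\rho\alpha\beta}\,q^{\mu\alpha}q^{\rho\beta}
\qquad\text{for all symmetric }q^{\mu\nu}. \label{obstr}
\end{equation}

Take $q=u\otimes u+v\otimes v$ with independent vectors $u,v$, and put $(J_vu)^\mu=\bR^\mu{}_{\rho\alpha\beta}v^\rho u^\alpha v^\beta$. Then $Z=J_vu\otimes u+J_uv\otimes v$. This tensor is symmetric only if $J_vu$ lies in the plane of $u$ and $v$.

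The last property is a classical criterion for constant curvature, and we recall the argument. For non-null $v$ the operator $J_v$ annihilates $v$ and preserves its orthogonal complement. Every nonzero vector of this complement is then an eigenvector, so
\[
J_vu=K_v\,[\gamma(v,v)u-\gamma(u,v)v].
\]
Since $\gamma(J_vu,u)=\gamma(J_uv,v)$, one has $K_u=K_v$ whenever the non-null vectors $u,v$ span a non-degenerate plane. All sectional curvatures at the point are therefore equal. By Schur's theorem, (\ref{cc}) holds on each connected component of the open set $f\ne0$. The right side of (\ref{rdiv}) then vanishes everywhere, and $s^{\mu\nu}{}_{;\nu}=0$.

The converse follows at once from (\ref{id1}) and (\ref{id2}). We have proved the following.

\medskip
\noindent\emph{On any background of dimension $n\geq4$, and for any $\Lambda$, a tensor is admissible if and only if}
\begin{equation}
t^{\mu\nu}=t_f^{\mu\nu}+s^{\mu\nu}(x), \label{general}
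\end{equation}
\emph{where $t_f^{\mu\nu}$ is given by (\ref{tf}), the background has constant curvature on each component of the set $f(x)\ne0$, and $s^{\mu\nu}$ is a symmetric divergence-free tensor independent of the field.}
\medskip

Two physical conditions fix $f$ and $s^{\mu\nu}$. First, short plane waves should carry their usual energy and momentum \cite{LL,Isaacson}. This means that for $h^{\mu\nu}=0$ and $g_{\alpha\beta;\gamma}=\lambda k_{\alpha\beta}\xi_\gamma$, the ratio $\kappa t^{\mu\nu}/\lambda^2$ tends to $\frac14(k\cdot k)\xi^\mu\xi^\nu$ as $\lambda\to\infty$. By (\ref{wave}) this gives $f=1$. Second, $t^{\mu\nu}$ should vanish for $h^{\mu\nu}\equiv0$, which determines $s^{\mu\nu}$. We arrive at three consequences.
\begin{itemize}
\item[1)] A normalised admissible tensor exists if and only if the background has constant curvature. It is then unique. If the background solves (\ref{E}), it is the tensor (\ref{final}).
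\item[2)] In the Minkowski space-time, an admissible tensor with no explicit dependence on the Lorentzian coordinates is a constant multiple of $t_0^{\mu\nu}$ plus a constant matrix.
\item[3)] If the background has no open region of constant curvature, every admissible tensor is independent of the gravitational field. This covers the Schwarzschild and Kerr metrics, and the Friedmann metrics with nonzero sum of energy density and pressure.
\end{itemize}

Neither the symmetry nor the absence of second derivatives can be dropped from the last statement. On a locally symmetric background, such as the Nariai space-time, $t_f^{\mu\nu}$ with $f=1$ is conserved and of first order. On any vacuum background the linearised tensor $E^{(1)\mu\nu}$ is symmetric and conserved, but it contains second derivatives \cite{GPP,AD}.

\subsection{The quadratic approximation}

In perturbation theory one would be content with a quadratic tensor conserved by the linearised equations. We show that this weaker demand leads to the same restriction.

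Let the background solve (\ref{E}). Let $\theta^{\mu\nu}$ be a symmetric quadratic form in $h^{\alpha\beta}$ and $h^{\alpha\beta}{}_{;\gamma}$, with arbitrary smooth coefficients. As in \cite{BS}, conservation means that $\theta^{\mu\nu}{}_{;\nu}=0$ whenever $E^{(1)\alpha\beta}=0$ at the point. We denote the linearised perturbation of $g_{\alpha\beta}$ by $\psi_{\alpha\beta}$. It is an invertible linear function of $h^{\mu\nu}$.

Let $t_{(2)}^{\mu\nu}$ be the quadratic part of $t_f^{\mu\nu}$ for $f=1$. The quadratic parts of (\ref{id2}) and (\ref{bianchi}) give
\begin{equation}
2\kappa\,t_{(2)}^{\mu\nu}{}_{;\nu}=\bR^\mu{}_{\rho\alpha\beta;\nu}h^{\nu\alpha}h^{\rho\beta}\qquad\text{if } E^{(1)\alpha\beta}=0. \label{t2}
\end{equation}
The derivation of (\ref{hess}) applies to $\theta^{\mu\nu}$, with $E^{(1)}$ in place of $E$. By Appendix~B,
\[
\theta^{\mu\nu}=f(x)\,t_{(2)}^{\mu\nu}+L^{\mu\nu}+r^{\mu\nu},
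\]
where $L^{\mu\nu}$ is symmetric and bilinear in $\psi_{\alpha\beta}$ and $\psi_{\alpha\beta;\gamma}$, and $r^{\mu\nu}$ is quadratic in $\psi_{\alpha\beta}$.

Choose coordinates with $C^\alpha{}_{\mu\nu}=0$ at a given point and scale the derivatives as before. This isolates the terms with two derivatives in the conservation law. They vanish whenever the flat-space linearised Einstein tensor $G^{(1)}$ does. Hence, with all coefficients frozen at the point,
\begin{equation}
L^{\mu\nu}{}_{,\nu}+f_{,\nu}\,t_0^{\mu\nu}(\partial\psi)=-2Q^\mu(\psi)\cdot G^{(1)}(\psi) \label{lin}
\end{equation}
identically in $\psi$, where $Q^\mu$ is linear. We substitute $\psi=k\cos(\xi\cdot x)$ and average over the phase. The term with $L$ drops out:
\[
f_{,\nu}\,t_0^{\mu\nu}(k\xi)=-Q^\mu(k)\cdot\sigma(k,\xi).
\]
For a plane wave, (\ref{wave}) gives $f_{,\nu}\xi^\nu=0$. This holds for all null $\xi$, so $f$ is constant.

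Now $Q^\mu(k)\cdot\sigma(k,\xi)=0$ for all $k$ and $\xi$. Replacing $k$ by $k+\xi\odot v$ and using (a), we find $Q^\mu(\xi\odot v)\cdot\sigma(k,\xi)=0$. By (b) and (e), $Q^\mu(k)=c^\mu k$. Since $k\cdot\sigma(k,\xi)$ is not identically zero, $c^\mu=0$. The second derivatives in (\ref{lin}), together with (d), then give $L^{\mu\nu}=0$.

By (\ref{t2}) and the argument of Section~\ref{rest}, $r^{\mu\nu}$ does not depend on $\psi$, so it vanishes. Thus $\theta^{\mu\nu}=f\,t^{\mu\nu}_{(2)}$. If $f\neq0$, its symmetry is the condition (\ref{obstr}) with $h$ in place of $q$. We obtain the following.

\medskip
\noindent\emph{On a vacuum background, a nonzero symmetric conserved quadratic form in $h^{\mu\nu}$ and its first derivatives exists if and only if the curvature is constant. It is then a constant multiple of the quadratic part of (\ref{final}).}
\medskip

For the flat background this contains the uniqueness of the symmetric tensor proved in \cite{BS}, without the assumption of Lorentz covariance or constant coefficients.

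\section{Gravitational field with matter sources}\label{matter}

Let matter be coupled to $g_{\mu\nu}$, so that $E^{\mu\nu}=\kappa T^{\mu\nu}$. On a background of constant curvature we put $\tau^{\mu\nu}=\omega T^{\mu\nu}$. By (\ref{tf}), the field equations are equivalent to
\begin{equation}
F^{\mu\alpha\nu\beta}{}_{;\alpha;\beta}+K\gamma_{\alpha\beta}F^{\mu\alpha\nu\beta}=2\kappa\,(t^{\mu\nu}+\tau^{\mu\nu}), \label{src}
\end{equation}
with $t^{\mu\nu}$ given by (\ref{final}). The left side is identically divergence-free, so the total tensor is conserved.

A Killing vector of the background obeys $X_{\mu;\alpha;\beta}=K(\gamma_{\mu\beta}X_\alpha-\gamma_{\alpha\beta}X_\mu)$. The cyclic identity for $F$ gives $X_{\mu;\beta}F^{\mu\alpha\nu\beta}=\frac12X_{\mu;\beta}F^{\mu\beta\nu\alpha}$. With these relations (\ref{src}) yields
\begin{equation}
2\kappa\,(t^{\mu\nu}+\tau^{\mu\nu})X_\mu=\left[X_\mu F^{\mu\alpha\nu\beta}{}_{;\alpha}-\tfrac12X_{\mu;\alpha}F^{\mu\alpha\nu\beta}\right]_{;\beta}.
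\end{equation}
The bracket is antisymmetric in $\nu,\beta$, so all $n(n+1)/2$ charges are surface integrals. Its part linear in $h^{\mu\nu}$ is the Abbott--Deser superpotential \cite{AD}.

The restrictions of Section~4 remain in force in the presence of matter. Suppose that a sum $t^{\mu\nu}+\tau^{\mu\nu}$ is conserved, that $t^{\mu\nu}$ satisfies conditions 1) and 3), and that $\tau^{\mu\nu}$ vanishes in vacuum. Then $t^{\mu\nu}$ is admissible and has the form (\ref{general}).

\section{Conclusion}

Symmetry, conservation and the absence of second derivatives determine the normalised gravitational energy-momentum tensor, and they also restrict the background. The tensor exists in the space-times of constant curvature, where it is unique, and in no others. It is not invariant under gauge transformations which change $g_{\mu\nu}$ at fixed $\gamma_{\mu\nu}$, and the known objections on this point \cite{BLH,HBL} apply to it as they do in flat space-time. On other backgrounds one must give up one of the three properties, or work with the currents of individual Killing vectors.

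\appendix

\section{Local solutions with prescribed derivatives}

We show that values $(g,p,z)$ satisfying (\ref{E}) at a point belong to a local solution. This fact is known (cf.\ \cite{Gasqui,AT}), and we include a short proof.

Take an analytic metric with these values at the point, and Gaussian coordinates based on an analytic spacelike hypersurface through it. The induced metric $a_{ij}$ and the extrinsic curvature $b_{ij}$ satisfy the constraints at the point. Replace them by
\[
\phi\,a_{ij},\qquad b_{ij}+D_iV_j+D_jV_i-\tfrac{2}{n-1}a_{ij}D^lV_l,
\]
where $D$ is the connection of $a_{ij}$. The constraints become a quasilinear second order system for $\phi$ and $V_i$. Its principal part consists of the Laplacian and the conformal vector Laplacian, so it is elliptic.

By the Cauchy--Kovalevskaya theorem, this system has a local solution with $\phi=1$, $V_i=0$ and zero normal derivatives on a coordinate hyperplane through the point. The constraints already held at the point, so all second derivatives of $\phi$ and $V_i$ vanish there. Thus $a_{ij}$ is unchanged at the point to second order, and $b_{ij}$ to first order.

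A second application of the theorem evolves these data to a solution of (\ref{E}) in Gaussian coordinates. The remaining second derivatives $a_{ij,00}$ are fixed by the evolution equations. The original metric satisfied those equations at the point, so these derivatives are also unchanged.

\section{The solution of equation (\ref{hess})}

Let $S^{\mu\nu}(A,B)$ be bilinear in the arrays $A_{\alpha\beta\gamma}=A_{\beta\alpha\gamma}$ and $B_{\alpha\beta\gamma}=B_{\beta\alpha\gamma}$. Let it be symmetric in $\mu,\nu$ and in $A,B$, and let it satisfy (\ref{hess}) with $Q_B$ linear in $B$. By (d), $S$ is determined by $Q$. We show that $Q$ is unique up to a factor.

Write $S(a,b|A,B)=a_\mu b_\nu S^{\mu\nu}(A,B)$ and $Q_B(a)=a_\mu Q^\mu_B$. Let $\sigma'(k;\xi,\zeta)$ be the derivative of $\sigma(k,\xi)$ with respect to $\xi$ in the direction $\zeta$. We differentiate (\ref{hess}) in this direction, contract with $\xi_\mu$, and use (\ref{hess}) once more:
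\begin{equation}
S(\xi,\xi|k\zeta,B)=Q_B(\xi)\cdot\sigma'(k;\xi,\zeta)-Q_B(\zeta)\cdot\sigma(k,\xi). \label{B1}
\end{equation}
Differentiation of the identities (a) gives
\begin{equation}
\sigma'(\xi\odot v;\xi,\zeta)=-\sigma(\zeta\odot v,\xi),\qquad
(\xi\odot y)\cdot\sigma'(k;\xi,\zeta)=-(\zeta\odot y)\cdot\sigma(k,\xi). \label{B2}
\end{equation}
We label an array $A$ by its Christoffel symbols $D^\rho{}_{\alpha\beta}=D^\rho{}_{\beta\alpha}$, so that $A_{\alpha\beta\gamma}=D_{\alpha\beta\gamma}+D_{\beta\alpha\gamma}$. Omitting the label $A$, we put $Q_\beta=Q^\mu{}_{\mu\beta}$ and
\[
P^\mu{}_{\alpha\beta}=Q^\mu{}_{\alpha\beta}-\frac{\delta^\mu_\alpha Q_\beta+\delta^\mu_\beta Q_\alpha}{n-1}.
\]
The inverse relation is
\begin{equation}
Q^\mu{}_{\alpha\beta}=P^\mu{}_{\alpha\beta}-\tfrac12(\delta^\mu_\alpha P_\beta+\delta^\mu_\beta P_\alpha),\qquad P_\beta=P^\mu{}_{\mu\beta}. \label{B3}
\end{equation}

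\emph{The form of $P$.} Let $\xi^2\neq0$ and $D^\rho{}_{\alpha\beta}=v^\rho(\xi\odot b)_{\alpha\beta}$. The corresponding array is $A=(\xi\odot v)b+(b\odot v)\xi$. From (\ref{B1}), (a), the first relation (\ref{B2}) and $\sigma'(k;\xi,\xi)=2\sigma(k,\xi)$ we find
\[
S(\xi,\xi|A,B)=-Q_B(\xi)\cdot\sigma(b\odot v,\xi)+Q_B(\xi)\cdot\sigma(b\odot v,\xi)=0
\]
for all $B$. By symmetry $S(\xi,\xi|k\zeta,A)=0$, that is,
\[
Q_A(\xi)\cdot\sigma'(k;\xi,\zeta)=Q_A(\zeta)\cdot\sigma(k,\xi)\qquad\text{for all }k,\zeta .
\]
For $\zeta=\xi$ this gives $Q_A(\xi)=\xi\odot y$, by (b). The second relation (\ref{B2}) then gives $[Q_A(\zeta)+\zeta\odot y]\cdot\sigma(k,\xi)=0$. Using (b) again,
\[
Q^\mu{}_{\alpha\beta}=-\delta^\mu_\alpha y_\beta-\delta^\mu_\beta y_\alpha+\xi_\alpha Y^\mu{}_\beta+\xi_\beta Y^\mu{}_\alpha
\]
for some matrix $Y$. Contraction with $\xi_\mu$ must return $\xi\odot y$, so $\xi_\mu Y^\mu{}_\beta=2y_\beta$. Therefore $Q_\beta=-(n-1)y_\beta+\xi_\beta\tr Y$.

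The terms with $y$ now cancel in $P$, and each $P^\mu$ has the form $\xi\odot(\,\cdot\,)$. For fixed $\mu$ and $v$ we may apply (e) to the linear map which sends $k$ to the value of $P^\mu$ at $D=v\otimes k$. It follows that, for all arrays,
\begin{equation}
P^\mu{}_{\alpha\beta}=M^\mu{}_\rho D^\rho{}_{\alpha\beta} \label{B4}
\end{equation}
with a fixed matrix $M$. We write $M(a,b)=a_\mu M^\mu{}_\rho b^\rho$.

\emph{The matrix $M$.} Let $A=k\xi$ be a plane wave, $k=e\odot e'$. Then
\[
D^\rho{}_{\alpha\beta}=\tfrac12(\xi_\alpha k^\rho{}_\beta+\xi_\beta k^\rho{}_\alpha-\xi^\rho k_{\alpha\beta}),\qquad D^\rho{}_{\alpha\beta}\xi^\beta=0.
\]
By (\ref{hess}) and (c),
\begin{equation}
S(a,\xi|A,B)=0\qquad\text{for all }a,B. \label{B5}
\end{equation}
First take $a=\zeta$ and $B=l\zeta$. The symmetries of $S$ and (\ref{hess}) turn (\ref{B5}) into $Q_A(\xi)\cdot\sigma(l,\zeta)=0$. So $Q_A(\xi)=0$, by (b). By (\ref{B3}) and (\ref{B4}), the component of $Q_A(\xi)$ along $e,e'$ is $-\frac12M(\xi,\xi)$. Thus $M(\xi,\xi)=0$ on the null cone, and the symmetric part of $M$ is a multiple of the metric.

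Next take $B=l\xi$ with $l=e\odot m$, where $m\cdot\xi=1$ and $m\cdot e=0$. Formula (\ref{sigma}) gives $\sigma(l,\xi)=-\xi\odot e$. Now (\ref{B5}) says that $Q^\mu{}_{\alpha\beta}\xi^\alpha e^\beta=0$ for $Q=Q_A$. By (\ref{B3}) and (\ref{B4}),
\[
Q^\mu{}_{\alpha\beta}\xi^\alpha e^\beta=-\tfrac12\xi^\mu P_\beta e^\beta=-\tfrac14\xi^\mu\,[M(\xi,e')-M(e',\xi)].
\]
In an orthonormal frame we choose $\xi=e_0\pm e_i$ and $e'=e_j$, with $i\ne j$. A third spatial direction is available for $e$. The antisymmetric part of $M$ then has zero $0j$ and $ij$ components, so it vanishes.

Hence $M$ is a multiple of the identity. By (\ref{B3}) and (\ref{B4}), $Q$ is unique up to a factor, and so is $S$.

\section{The terms linear in the derivatives}

Let $L^{\mu\nu}(g,p)$ be symmetric and linear in $p$, and let $L^{\mu\nu}{}_{,\nu}=0$ whenever $G^{\alpha\beta}=0$. We show that $L^{\mu\nu}=0$. For $n=4$ the main step also follows from the classification of symmetries by Anderson and Torre \cite{AT}. The argument below holds for all $n\geq4$.

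As in (\ref{char}),
\[
L^{\mu\nu}{}_{,\nu}=\sqrt{-g}\,Q^\mu{}_{\alpha\beta}G^{\alpha\beta}.
\]
The coefficient of $z$ shows that $Q$ depends only on $g$. By (d) it is enough to prove that $Q=0$. We fix $\mu$ and omit it.

The variational derivative of a divergence is zero. Also $\sqrt{-g}\,G^{\alpha\beta}$ is itself a variational derivative, so its linearisation is formally self-adjoint \cite{Olver}. Taking the variational derivative of the last equation, we therefore obtain
\begin{equation}
\frac{d}{d\epsilon}\left(\sqrt{-g}\,G^{\alpha\beta}\right)[g+\epsilon Q(g)]\Big|_{\epsilon=0}
+\sqrt{-g}\,G^{\rho\lambda}\frac{\partial Q_{\rho\lambda}}{\partial g_{\alpha\beta}}=0. \label{C1}
\end{equation}
We evaluate this at $p=0$ and $z=k\xi\xi$, where $\sigma(k,\xi)=0$. Let $Q'k$ be the derivative of $Q(g)$ in the direction $k$. Let $\dot\sigma$ be the derivative of $\sigma$ with respect to $g$ in the direction $Q$, at fixed $k_{\alpha\beta}$ and $\xi_\alpha$. Then (\ref{C1}) becomes
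\begin{equation}
\sigma(Q'k,\xi)+\dot\sigma(k,\xi)=0. \label{C2}
\end{equation}

For $k=\xi\odot v$ the tensor $\sigma(k,\xi)$ vanishes for every metric, so $\dot\sigma=0$. By (\ref{C2}), (b) and (e), $Q'k=c(g)\,k$ for all $k$.

For a plane wave the first term of (\ref{C2}) is now zero, so $\dot\sigma=0$. We contract this with $k$ and use
\[
k\cdot\sigma(k,\xi)=\xi^2\,[k\cdot k-(\tr k)^2]-2k_{\alpha\beta}\xi^\beta k^{\alpha\gamma}\xi_\gamma+2k(\xi,\xi)\tr k .
\]
At a plane wave $\xi^2$, $k_{\alpha\beta}\xi^\beta$ and $\tr k$ all vanish. So only the variation of $\xi^2$ in the first term contributes, and $(k\cdot k)\,Q_{\alpha\beta}\xi^\alpha\xi^\beta=0$. This holds for all null $\xi$, whence $Q_{\alpha\beta}=b(g)\,g_{\alpha\beta}$.

Comparison with $Q'k=ck$ gives $(b'k)\,g=(c-b)\,k$. Hence $b'k=0$ for every $k$ not proportional to $g$, and $b$ is constant. Then
\[
\sqrt{-g}\,Q_{\alpha\beta}G^{\alpha\beta}=b\,(1-n/2)\sqrt{-g}\,R
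\]
is a divergence. The variational derivative of $\sqrt{-g}\,R$ is not identically zero, so $b=0$. Thus $Q=0$ and $L^{\mu\nu}=0$.

\begin{thebibliography}{99}
\bibitem{GPP} L.~P.~Grishchuk, A.~N.~Petrov and A.~D.~Popova, Commun. Math. Phys. {\bf 94}, 379 (1984).
\bibitem{PP} A.~N.~Petrov and J.~B.~Pitts, \emph{The field-theoretic approach in general relativity and other metric theories. A review}, arXiv:2004.10525.
\bibitem{BG} S.~V.~Babak and L.~P.~Grishchuk, arXiv:gr-qc/9904002; Phys. Rev. D {\bf 61}, 024038 (1999), arXiv:gr-qc/9907027.
\bibitem{LL} L.~D.~Landau and E.~M.~Lifshitz, \emph{The Classical Theory of Fields} (Pergamon, Oxford, 1975).
\bibitem{Fock} V.~A.~Fock, \emph{The Theory of Space, Time and Gravitation} (Pergamon, Oxford, 1964).
\bibitem{Bicak} J.~Bi\v c\'ak, Czech. J. Phys. B {\bf 15}, 81 (1965).
\bibitem{BS} J.~Bi\v c\'ak and J.~Schmidt, Phys. Rev. D {\bf 93}, 024009 (2016), arXiv:1602.04459.
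\bibitem{Schafer} G.~Sch\"afer, \emph{Post-Newtonian methods: analytic results on the binary problem}, arXiv:0910.2857.
\bibitem{AD} L.~F.~Abbott and S.~Deser, Nucl. Phys. B {\bf 195}, 76 (1982).
\bibitem{PK} A.~N.~Petrov and J.~Katz, \emph{Relativistic conservation laws on curved backgrounds and the theory of cosmological perturbations}, arXiv:gr-qc/9911025.
\bibitem{Rosen} N.~Rosen, Found. Phys. {\bf 15}, 997 (1985).
\bibitem{MTW} C.~W.~Misner, K.~S.~Thorne and J.~A.~Wheeler, \emph{Gravitation} (Freeman, San Francisco, 1973).
\bibitem{Calabi} E.~Calabi, Proc. Sympos. Pure Math. {\bf 3}, 155 (1961).
\bibitem{Isaacson} R.~A.~Isaacson, Phys. Rev. {\bf 166}, 1272 (1968).
\bibitem{BLH} L.~M.~Butcher, A.~Lasenby and M.~Hobson, Phys. Rev. D {\bf 78}, 064034 (2008), arXiv:0807.0112.
\bibitem{HBL} M.~Hobson, W.~Barker and A.~Lasenby, \emph{Bessel-Hagen currents, reducibility charges, and local gravitational energy}, arXiv:2610.13700.
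\bibitem{Gasqui} J.~Gasqui, Compositio Math. {\bf 47}, 43 (1982).
\bibitem{AT} I.~M.~Anderson and C.~G.~Torre, Commun. Math. Phys. {\bf 176}, 479 (1996), arXiv:gr-qc/9404030.
\bibitem{Olver} P.~J.~Olver, \emph{Applications of Lie Groups to Differential Equations}, 2nd ed. (Springer, New York, 1993), Chap.~5.
\end{thebibliography}

\end{document}
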